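\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fp}{{\mathcal F_\varphi}}
\newcommand{\kol}{{\bf k}_{\lambda}}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof of the Borichev--Lyubarskii theorem]
{Riesz bases of reproducing kernels: a short proof of the
Borichev--Lyubarskii theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borichev and Lyubarskii proved that, for regular radial weights $\varphi$,
the growth $(\log r)^2$ is the threshold for the existence of Riesz bases
of normalized reproducing kernels in the Fock type space $\Fp$. We give a
short proof of both halves of this theorem, in which the weight enters only
through the norms of the monomials.
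\end{abstract}

\maketitle

\section{Introduction.}

Let $\varphi(z)=\varphi(|z|)$ be a real-valued subharmonic function on $\CC$
with $\log r=o(\varphi(r))$, $r\to\infty$. The Fock type space $\Fp$ consists
of the entire functions $f$ for which the area integral
$$
\|f\|^2=\int_{\CC}|f(z)|^2e^{-2\varphi(z)}\,dm(z)
$$
is finite. Write $\kol$ for its reproducing kernel at $\lambda$, and put
$\Bbbk_\lambda=\kol/\|\kol\|$. The system $\{\Bbbk_\lambda\}_{\lambda\in\Lambda}$
is a {\em Riesz basis} if $\{a_\lambda\}\mapsto\sum a_\lambda\Bbbk_\lambda$ is
an isomorphism of $\ell^2(\Lambda)$ onto $\Fp$. We are concerned with the
problem of {\em deciding from $\varphi$ whether such a basis exists.}

Taking adjoints turns this into an interpolation problem. Let $L^2_\Lambda$ be
the Hilbert space of functions on $\Lambda$ with the norm given by
$$
\|g\|_\Lambda^2=\sum_{\lambda\in\Lambda}|g(\lambda)|^2/\|\kol\|^2 .
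$$
Then $\{\Bbbk_\lambda\}_{\lambda\in\Lambda}$ is a Riesz basis exactly when
\begin{equation}\label{iso}
f\mapsto f|\Lambda\ \text{ is an isomorphism of $\Fp$ onto $L^2_\Lambda$.}
\end{equation}
Since $\|\kol\|$ is the norm of the evaluation at $\lambda$, property
\eqref{iso} is unaffected by passing to an equivalent Hilbert norm on $\Fp$.

Seip \cite{S} showed that there are no such bases for $\varphi(r)=r^2$; faster
weights were treated in \cite{BDK}. Borichev and Lyubarskii
\cite[Theorems 2.5, 2.8, 2.10]{BL} located the threshold. They constructed bases
for $\varphi(r)=(\log^+r)^\beta$, $1<\beta\le2$, and proved that none exist if
$\rho=(\Delta\varphi)^{-1/2}$ is bounded below, satisfies two regularity
conditions, and is $o(r)$. Some hypothesis beyond the growth of $\varphi$ is
needed, as Isaev and Yulmukhametov showed in \cite{IY1}.

The negative half is proved in \cite{BL} by approximating $e^\varphi$ by the
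modulus of an entire function \cite{LM}, estimating $\|\kol\|$ from both sides,
showing that $\Lambda$ must be separated and dense on the scale $\rho$, and
applying an argument of Seip to the generating function of $\Lambda$. The
positive half is proved by one method for $\beta=2$ and by another for $\beta<2$.
Baranov, Belov and Borichev \cite{BBB} extended both halves to other classes of
weights. In the negative half they replace \cite{LM} by a construction of
polynomials and keep the other steps; in the positive half they use the theory
of discrete Hilbert transforms from \cite{BMS}. For various small weights, all
sequences satisfying \eqref{iso} are described in \cite{BDHK,KO1,Mi,KO2}, by
means of estimates of canonical products. Closest to our point of view is the
work of Isaev and Yulmukhametov, who gave necessary conditions and sufficient
conditions in terms of the sequence $\|z^n\|$ \cite{IY2}, and studied regular
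weights in terms of the boundedness of $r^2\Delta\varphi(r)$ \cite{IY3,IY4}.

Here we prove the three theorems of \cite{BL}, with the same sequences
$\Lambda$ in the positive half and with fewer hypotheses in the negative half.
Our contribution is the proof, and we claim no priority for the statements.
We use no approximation of subharmonic functions, no generating function, and
no pointwise comparison of entire functions or kernels with $e^\varphi$.
Only textbook facts are quoted.

The idea of the negative half is as follows. If $\rho(r)=o(r)$, then on functions
vanishing to high order at the origin, the shift of the normalized monomials
almost coincides on $\Lambda$ with multiplication by $z/|z|$. But the shift
raises codimension by one, while a unitary operator preserves it. The first
assertion comes from a variant of Rosenblum's proof \cite{R} of the
Fuglede--Putnam theorem. The second is an index obstruction, of a kind familiar
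from the quantum Hall effect \cite{ASS} and from the theory of Wannier bases
\cite{LT}. We know of no earlier use of this combination in the present problem.
In the positive half we merge two ideas of \cite{BL}, comparison with the
monomials and Lagrange interpolation, into one estimate for the inverse of a
finite Vandermonde matrix.

Section 2 lists the statements. Section 3 proves the negative half. Section 4
contains the Vandermonde estimate and settles the weight $(\log^+r)^2$, and
Section 5 applies the same estimate to the smaller weights.

\section{Formulation of the results}

By Parseval's identity on circles, the monomials form an orthogonal basis
of $\Fp$. Put
$$
e_n(z)=\frac{z^n}{\|z^n\|},\qquad R_n=\frac{\|z^{n+1}\|}{\|z^n\|},\qquad n\ge0,
$$
so that
\begin{equation}\label{basic}
ze_n=R_ne_{n+1},\qquad \|\kol\|^2=\sum_{n\ge0}|e_n(\lambda)|^2 .
\end{equation}
The function $\psi(t)=\varphi(e^t)$ is convex on $\RR$. We assume throughout
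that it is of class $C^2$ for large $t$, where
$$
\psi''(t)=r^2\Delta\varphi(r)=r^2/\rho^2(r),\qquad r=e^t .
$$
As in \cite{BL}, $\prec$ denotes inequality up to a constant factor, and
$\asymp$ denotes such inequalities in both directions.

\subsection*{Part A} We begin with the weights for which $\rho(r)=o(r)$, that is,
\begin{equation}\label{big}
\psi''(t)\to\infty,\qquad t\to+\infty .
\end{equation}

\begin{lem}\label{momA}
Condition \eqref{big} implies that $R_n/R_{n-1}\to1$.
\end{lem}

Let $H_N$ be the closed linear span of $\{e_n\}_{n\ge N}$, let $S$ be the
isometry of $\Fp$ given by $Se_n=e_{n+1}$, and let $u(z)=z/|z|$, $u(0)=1$.

\begin{lem}\label{shift}
Suppose that $R_n/R_{n-1}\to1$ and that $\|f\|_\Lambda\le b\|f\|$ for all
$f\in\Fp$. Then for every $\varepsilon>0$ there is an $N$ such that
$$
\|Sf-uf\|_\Lambda\le\varepsilon\|f\|,\qquad f\in H_N .
$$
\end{lem}

\begin{thm}\label{thA}
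If \eqref{big} holds, then no system of normalized reproducing kernels is a
Riesz basis in $\Fp$.
\end{thm}

This contains \cite[Theorem 2.5]{BL}. The further assumptions made there,
namely $\inf\rho>0$, $\rho(r+\rho(r))\sim\rho(r)$ and $\rho(2r)\asymp\rho(r)$,
are not needed.

\subsection*{Part B} All our bases come from the next lemma. In it, $\Fp$ may
carry any equivalent Hilbert norm in which the monomials are orthogonal, with
$e_n$, $R_n$ and $\kol$ computed in that norm.

\begin{lem}\label{vand}
Let $0<q<1$, and let the points $\lambda_n\in\CC$ satisfy
\begin{equation}\label{inter}
|\lambda_n|\le qR_n,\qquad R_n\le q|\lambda_{n+1}|,\qquad n\ge0 .
\end{equation}
Then $\Lambda=\{\lambda_n\}_{n\ge0}$ has property \eqref{iso}.
\end{lem}

Its first consequence is \cite[Theorem 2.8]{BL}.

\begin{thm}\label{thB}
If $\varphi(r)=(\log^+r)^2$, then any points with $|\lambda_n|=e^{(n+1)/2}$
give a Riesz basis $\{\Bbbk_{\lambda_n}\}_{n\ge0}$ in $\Fp$.
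\end{thm}

\subsection*{Part C} Finally, we consider the weights for which
\begin{equation}\label{small}
\psi''(t)=O(1),\qquad t\to+\infty .
\end{equation}

\begin{lem}\label{momC}
Condition \eqref{small} implies that $\inf_{n\ge1}R_n/R_{n-1}>1$.
\end{lem}

\begin{thm}\label{thC}
If \eqref{small} holds, then any points with $\lambda_0=0$ and
$$
|\lambda_n|=(R_{n-1}R_n)^{1/2}=\bigl(\|z^{n+1}\|/\|z^{n-1}\|\bigr)^{1/2},
\qquad n\ge1,
$$
give a Riesz basis $\{\Bbbk_{\lambda_n}\}_{n\ge0}$ in $\Fp$.
\end{thm}

For $\varphi(r)=(\log^+r)^{1+\delta}$, $0<\delta<1$, this is
\cite[Theorem 2.10]{BL}.

\section{Proofs. Part A.}

We start with a formula that is valid for all our weights. Since
$\psi'(t)\to\infty$, for large $n$ there are points $t_n\to\infty$ with
$\psi'(t_n)=n+1$. Set
$$
v_n(s)=\psi(t_n+s)-\psi(t_n)-(n+1)s .
$$
This function is convex, and $v_n(0)=v_n'(0)=0$. Let
$I_n=\int_\RR e^{-2v_n(s)}ds$, so that $p_n=e^{-2v_n}/I_n$ is a probability
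density. Substituting $t=t_n+s$ in
\begin{equation}\label{mom}
\|z^j\|^2=2\pi\int_\RR e^{2(j+1)t-2\psi(t)}\,dt
\end{equation}
for $j=n-1,n,n+1$, we get
\begin{equation}\label{ratio}
\frac{R_n^2}{R_{n-1}^2}=\frac{\|z^{n+1}\|^2\|z^{n-1}\|^2}{\|z^n\|^4}
=\int_\RR e^{2s}p_n(s)\,ds\int_\RR e^{-2s}p_n(s)\,ds .
\end{equation}

\begin{proof}[Proof of Lemma~\rm\ref{momA}]
By \eqref{big} and convexity, $v_n(s)\ge M_n\min(s^2,|s|)$ on $\RR$, where
$M_n=\frac12\min_{|s|\le1}\psi''(t_n+s)\to\infty$. Hence
$$
\eta_n=\sup_{s\in\RR}\,(e^{2|s|}-1)e^{-v_n(s)}\to0 .
$$
Convexity also gives $v_n(s)\ge2v_n(s/2)$, so that
$\int_\RR e^{-v_n(s)}ds\le2I_n$. Thus
$$
\Bigl|\int_\RR(e^{\pm2s}-1)p_n(s)\,ds\Bigr|
\le\frac{\eta_n}{I_n}\int_\RR e^{-v_n(s)}ds\le2\eta_n,
$$
and both integrals in \eqref{ratio} tend to $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\rm\ref{shift}]
Fix an integer $k>\max(1,4b/\varepsilon)$. By \eqref{basic},
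$\|z^ke_n\|=R_n\cdots R_{n+k-1}$ and, for $n\ge k$,
$\|z^{-k}e_n\|=(R_{n-k}\cdots R_{n-1})^{-1}$. As $R_n/R_{n-1}\to1$, we can choose
$N>k$ such that
\begin{equation}\label{pow}
\|z^{\pm k}e_n\|\le2R_n^{\pm k},\qquad n\ge N .
\end{equation}
By continuity, it is enough to treat finite sums $f=\sum_{n\ge N}c_ne_n$.
For complex $s$ in the strip $|\re s|\le k$, define a function $F_s$ on
$\Lambda$ by
$$
F_s(z)=\sum_{n\ge N}c_n\Bigl(\frac{|z|}{R_n}\Bigr)^{s}e_n(z),
$$
with $F_s(0)=0$ if $0\in\Lambda$. Then $F_0=f$ and, by \eqref{basic}, $uF_1=Sf$.

In the strip, $|z|^se_n$ is dominated by
$|z^ke_n|+|z^{-k}e_n|\in L^2_\Lambda$. Hence the map $s\mapsto F_s\in L^2_\Lambda$
is bounded and continuous there, and analytic in the interior. If
$\re s=\pm k$, then $F_s$ has the same modulus as the polynomial
$\sum c_nR_n^{-s}z^{\pm k}e_n$, whose terms are orthogonal in $\Fp$.
Therefore \eqref{pow} gives
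$$
\|F_s\|_\Lambda\le b\,\Bigl\|\sum_{n\ge N}c_nR_n^{-s}z^{\pm k}e_n\Bigr\|
\le2b\|f\|,\qquad \re s=\pm k .
$$
By the three lines theorem, $\|F_s\|_\Lambda\le2b\|f\|$ in the whole strip.
The Schwarz lemma for $F_s-F_0$ in the disc $|s|<k$ now yields
$$
\|Sf-uf\|_\Lambda=\|F_1-F_0\|_\Lambda\le\frac{4b}{k}\|f\|\le\varepsilon\|f\| .
$$
(Both theorems are applied to the inner products with unit vectors
of $L^2_\Lambda$.)
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thA}]
Assume that \eqref{iso} holds, with $a\|f\|\le\|f\|_\Lambda\le b\|f\|$, $a>0$.
By Lemma~\ref{momA}, we may take $N$ from Lemma~\ref{shift} with
$\varepsilon=a/2$.

Multiplication by $u$ is unitary on $L^2_\Lambda$. Hence, by \eqref{iso}, the
subspace $uH_N|\Lambda$ has codimension $N$ in $L^2_\Lambda$, whereas the
polynomials of degree at most $N$ form a subspace of $L^2_\Lambda$ of dimension
$N+1$. So there are a non-zero $f\in H_N$ and a polynomial $p$ of degree at most
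$N$ such that $uf=p$ on $\Lambda$. Since $Sf\in H_{N+1}$ is orthogonal to $p$
in $\Fp$,
$$
a\|f\|=a\|Sf\|\le a\|Sf-p\|\le\|Sf-p\|_\Lambda=\|Sf-uf\|_\Lambda
\le\frac a2\|f\| ,
$$
a contradiction.
\end{proof}

\noindent{\bf Remark.} {\em The weight was used only in Lemma~{\rm\ref{momA}}.
The conclusion therefore holds in every reproducing kernel Hilbert space of
entire functions in which the monomials form an orthogonal basis and
$R_n/R_{n-1}\to1$.}

\section{Proofs. Part B.}

\begin{proof}[Proof of Lemma~\rm\ref{vand}]
All constants in this proof depend only on $q$. By \eqref{inter}, each term of
the sequence
$$
|\lambda_0|,\ R_0,\ |\lambda_1|,\ R_1,\ |\lambda_2|,\ \dots
$$
is at most $q$ times the next one. In particular, only $\lambda_0$ can be zero,
so $e_n(\lambda_n)\ne0$ for all $n$. Put
$$
A_{nk}=e_k(\lambda_n)/e_n(\lambda_n),\qquad n,k\ge0 .
$$
The relation $R_je_{j+1}(\lambda_n)=\lambda_ne_j(\lambda_n)$ shows that
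$|A_{nk}|\le q^{|n-k|}$. Summing over the diagonals, we see that $A$ is bounded
on $\ell^2$, and \eqref{basic} gives
$\|{\bf k}_{\lambda_n}\|\asymp|e_n(\lambda_n)|$. The matrix $A$ sends the
coefficients of $f=\sum c_ke_k$ to the sequence
$\{f(\lambda_n)/e_n(\lambda_n)\}$. Thus \eqref{iso} amounts to the invertibility
of $A$.

We invert the finite sections $A_N=(A_{nk})_{0\le n,k\le N}$ by the Lagrange
formula. For $0\le n\le N$ let
$$
P_n(z)=\prod_{0\le j<n}\Bigl(1-\frac{\lambda_j}{z}\Bigr)
\prod_{n<j\le N}\Bigl(1-\frac{z}{\lambda_j}\Bigr),
$$
and note that $|P_n(\lambda_n)|\ge\prod_{i\ge1}(1-q^{2i})^2>0$. The polynomial
$$
\frac{e_n(z)P_n(z)}{P_n(\lambda_n)}=\sum_{k=0}^NB_{kn}e_k(z)
$$
equals $e_n(\lambda_n)$ at $\lambda_n$ and vanishes at the other points
$\lambda_j$, $j\le N$. This means that $(B_{kn})=A_N^{-1}$. By Cauchy's inequality,
$$
|B_{kn}|\prec\max_{|z|=R_k}\Bigl|\frac{e_n(z)}{e_k(z)}P_n(z)\Bigr| .
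$$
On the circle $|z|=R_k$, the factor $1-w$ of $P_n$ with index $j$ has modulus at
most $(1+q^{|j-k|})\max(1,|w|)$, and $|w|>1$ only if $n<j\le k$ or $k<j<n$.
Using also \eqref{basic}, we have on this circle
\begin{align*}
|P_n(z)|&\prec\prod_{n<j\le k}\frac{R_k}{|\lambda_j|},&
\Bigl|\frac{e_n(z)}{e_k(z)}\Bigr|&=\prod_{n<j\le k}\frac{R_{j-1}}{R_k},
&&k\ge n,\\
|P_n(z)|&\prec\prod_{k<j<n}\frac{|\lambda_j|}{R_k},&
\Bigl|\frac{e_n(z)}{e_k(z)}\Bigr|&=\prod_{k<j<n}\frac{R_k}{R_j},
&&k<n .
\end{align*}
In both cases \eqref{inter} gives $|B_{kn}|\prec q^{|k-n|}$. Hence
$\|A_N^{-1}\|\le C$ for all $N$.

For a finitely supported $x$ and large $N$ it follows that
$\|x\|\le C\|A_Nx\|\le C\|Ax\|$, and likewise $\|x\|\le C\|A^*x\|$. So $A$ and
$A^*$ are bounded below, and $A$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thB}]
Completing the square in \eqref{mom}, we find
$$
\|z^n\|^2=\frac{\pi}{n+1}+2\pi e^{(n+1)^2/2}\int_{-(n+1)/2}^\infty e^{-2s^2}ds
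\asymp e^{(n+1)^2/2}.
$$
Pass to the equivalent norm in which the monomials are orthogonal and
$\|z^n\|=e^{(n+1)^2/4}$. Then $R_n=e^{(2n+3)/4}$, and Lemma~\ref{vand} applies
with $q=e^{-1/4}$.
\end{proof}

\section{Proofs. Part C.}

\begin{proof}[Proof of Lemma~\rm\ref{momC}]
The Cauchy--Schwarz inequality, which is strict here, gives $R_n>R_{n-1}$ for
every $n\ge1$. So it suffices to consider large $n$. By \eqref{small}, the
functions $v_n$ of Section 3 are then uniformly bounded on $[0,1]$. Hence
$I_n\ge c>0$ and $p_n\le1/c$, with $c$ independent of $n$. The probability
measure $p_n(s)p_n(t)\,ds\,dt$ therefore gives mass at most $1/2$ to the strip
$|s-t|\le c/4$. By \eqref{ratio} and symmetry,
$$
\frac{R_n^2}{R_{n-1}^2}=\iint_{\RR^2}\cosh(2s-2t)\,p_n(s)p_n(t)\,ds\,dt
\ge\frac{1+\cosh(c/2)}2>1 ,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thC}]
Inequalities \eqref{inter} hold with $q=\sup_{n\ge1}(R_{n-1}/R_n)^{1/2}$, and
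$q<1$ by Lemma~\ref{momC}. Apply Lemma~\ref{vand}.
\end{proof}

\end{document}
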